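\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Billiard reflections in normed spaces]{Uniform bounds on billiard reflections\\ in normed spaces and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Euclidean space, the number of reflections in a semi-dispersing billiard is bounded in terms of the number of walls and their non-degeneracy constant. We determine the smooth strictly convex norms, in dimension at least three, for which this remains true. They are exactly the norms whose unit ball has plane sections of bounded eccentricity or, equivalently, whose Legendre map is quasisymmetric. The proof needs no second derivatives of the norm and no regularity of the walls. The bound fails in $\ell_r$ for every $r\neq2$, and a bound independent of the dimension forces the spaces to be uniformly Euclidean. We also prove a converse of Reshetnyak's gluing theorem: a class of uniquely geodesic spaces which contains the Euclidean plane and is stable under gluing along convex sets consists of CAT(0) spaces.
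\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and state of the art}

A billiard is called \emph{semi-dispersing} if its table is the complement of finitely many convex sets $B_1,\dots,B_m$, the \emph{walls}. Polyhedral angles and systems of hard balls are the main examples. A basic question is whether the number of reflections is bounded uniformly over all trajectories.

In Euclidean space the answer is known. Sinai \cite{S} obtained a uniform bound for polyhedral angles. Burago, Ferleger and Kononenko \cite{BFK,BFK2} treated general walls with a common point. Their bound depends only on $m$ and on a \emph{non-degeneracy constant}, which excludes cusps. Their proof glues copies of the space along the walls. By Reshetnyak's theorem the resulting space is CAT(0), and the trajectory becomes a shortest path in it; see also \cite{AKP}.

Billiards make sense for any smooth strictly convex norm, the reflection law being given by Fermat's principle \cite{GT}. For these \emph{Minkowski billiards}, Barinov and Ivanov \cite{BI} recently proved that a semi-dispersing trajectory of finite length has finitely many reflections. Barinov \cite{B} proved that in a polyhedral angle the whole trajectory has finitely many. He also constructed a norm on $\R^3$ and a dihedral angle for which their number is unbounded. Thus the theorems of Sinai and of Burago, Ferleger and Kononenko do not extend to all norms, and these works leave open for which norms they do.

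The Euclidean method is not available, since a non-Euclidean normed space is never CAT(0), and the gluing theorem fails for Busemann's weaker curvature condition \cite{BuI}. This led Barinov and Ivanov \cite[Section~1]{BI} to suggest that there might be a class of spaces which includes the CAT(0) spaces and the strictly convex normed spaces, and in which geodesics are globally minimal and an analogue of the gluing theorem holds.

\subsection{Contributions of this work}

Our main result (Theorem~\ref{main}) settles the first problem in dimension at least three.

\begin{itemize}
\item The number of reflections is bounded in terms of the number $m$ of walls and their non-degeneracy constant $\kappa$ if and only if the plane sections of the unit ball have bounded eccentricity. In that case it is at most $(C\kappa)^{Cm}$, where $C$ depends only on the norm.
\end{itemize}

The condition is already forced by dihedral angles. It holds for all $C^2$ norms whose unit sphere has positive curvature, and also for some norms whose curvature vanishes or blows up. It fails for $\ell_r$, $r\ne2$. Bounds independent of the dimension are much more rigid (Corollary~\ref{hilbert}):

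\begin{itemize}
\item For symmetric norms, a bound for dihedral angles yields a bound on the Banach--Mazur distance to Euclidean space, whatever the dimension.
\end{itemize}

Three earlier ideas enter the proof. The induction on the number of walls is that of \cite{BFK}. The monotone quantity we use is the distance momentum of \cite{BI}, whose Euclidean form appears in \cite{I}. The link between round sections and quasisymmetry was found, for convex functions on $\R^n$, by Kovalev and Maldonado \cite{KM}. We need a version of it for convex bodies, in which sections are not assumed to be centred, and we prove it in Section~\ref{facts}. In place of the comparison argument of \cite{BFK}, we show that the momentum oscillates by comparable amounts on all stretches of trajectory which visit every wall twice over.

Finally, Theorem~\ref{glue} shows that the class suggested in \cite{BI} does not exist if gluing is understood as in Reshetnyak's theorem.

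\begin{itemize}
\item The CAT(0) spaces form the largest class of geodesic spaces which is stable under gluing Euclidean planes along geodesics and in which local geodesics are shortest paths.
\end{itemize}

\section{Notation and preliminaries}

\subsection{Minkowski norms}

Let $X$ be a finite-dimensional real vector space. Let $F$ be a norm on $X$, not necessarily symmetric, which is $C^1$ outside the origin and has a strictly convex unit ball. The dual norm $G(y)=\max\{\ip yx:F(x)\le1\}$ has the same properties. We set
\[
S=\{F=1\},\qquad K=\{G\le1\},\qquad S^*=\partial K.
\]
Distances are measured with the symmetric norm $|x|=\max\{F(x),F(-x)\}$ and with its dual, also denoted by $|\cdot|$. If $\lambda=\max_{x\ne0}F(-x)/F(x)$, then
\[
F(x)\le|x|\le\lambda F(x),\qquad |y|\le G(y)\le\lambda|y|.
\]

For $p\in S^*$, let $v(p)=dG(p)$ be the unique point of $S$ with $\ip p{v(p)}=1$. The \emph{Legendre map} $v:S^*\to S$ is a homeomorphism with inverse $dF$. We call $p$ the \emph{momentum} of the velocity $v(p)$. For $y\in X^*$ and $p\in S^*$ put
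\[
D(y,p)=G(y)-\ip y{v(p)}\ \ge0.
\]
For distinct $p,q\in S^*$ we have $D(q,p)=1-\ip q{v(p)}>0$ and
\begin{equation}\label{upper}
D(q,p)\le D(q,p)+D(p,q)=\ip{q-p}{v(q)-v(p)}.
\end{equation}
We shall also use the tangent hyperplane $T_p=\{h\in X^*:\ip h{v(p)}=0\}$ and the function
\[
f_p(h)=G(p+h)-1,\qquad h\in T_p.
\]
It is convex, $\lambda$-Lipschitz, and positive for $h\neq0$.

A \emph{plane section} of a convex body is its intersection with a two-dimensional affine plane that meets its interior. The \emph{eccentricity} of a section is the ratio of its diameter to the radius of the largest $|\cdot|$-disc it contains.

A homeomorphism $\varphi$ between metric spaces is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$,
\[
d(x,x')\le t\,d(x,x'')\ \Longrightarrow\ d(\varphi x,\varphi x')\le\eta(t)\,d(\varphi x,\varphi x'').
\]
We use three standard facts \cite[10.6, 10.19, 11.3]{H}. The inverse of a quasisymmetric map is quasisymmetric. Between connected doubling spaces, such as $S^*$ and $S$, it suffices to check the implication for $t=1$. On such spaces one may take $\eta(t)=C\max\{t^\alpha,t^{1/\alpha}\}$ with $0<\alpha\le1$.

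\subsection{Trajectories and the distance momentum}

Let $B_1,\dots,B_m\subset X$ be closed convex sets.

\begin{definition}[Trajectory]
A \emph{trajectory} is a broken line $\gamma$ which avoids the interiors of the walls, satisfies $F(\gamma')=1$, and has locally finitely many breaks, called \emph{reflections}. Denoting by $p(t)$ the momentum of $\gamma'(t)$, we require that each reflection time $t$ be assigned a wall $B_i\ni\gamma(t)$ with
\begin{equation}\label{law}
\ip{p(t+)-p(t-)}{z-\gamma(t)}\le0\qquad\text{for all }z\in B_i.
\end{equation}
All other times are called \emph{regular}.
\end{definition}

For smooth walls, \eqref{law} is the usual reflection law \cite[Lemma~2.5]{BI}. The next notion comes from \cite{BFK}.

\begin{definition}[Non-degeneracy]
Let $\kappa\ge1$. The walls are \emph{$\kappa$-non-degenerate on} $U\subset X$ if they have a common point and
\[
\dist\Big(x,\bigcap_{i\in I}B_i\Big)\le\kappa\max_{i\in I}\dist(x,B_i)
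\]
for all $x\in U$ and all nonempty $I\subset\{1,\dots,m\}$.
\end{definition}

A \emph{dihedral angle} is a table whose walls are two half-spaces with non-parallel boundaries.

The following lemma is a quantitative form of \cite[Lemma~3.4]{BI}.

\begin{lemma}[Distance momentum]\label{momentum}
Let $Z=B_1\cap\dots\cap B_m$ be nonempty. For all regular times $t,\tau$ of a trajectory,
\[
\Big|\int_\tau^tD(p(t),p(s))\,ds\Big|\le|p(t)-p(\tau)|\,\dist(\gamma(\tau),Z).
\]
\end{lemma}

\begin{proof}
Fix $z\in Z$ and let $\mu(t)=\ip{p(t)}{\gamma(t)-z}-t$. This function is constant between reflections, and its jumps are nonnegative by \eqref{law}. Moreover,
\[
\mu(t)-\mu(\tau)=\ip{p(t)-p(\tau)}{\gamma(\tau)-z}-\int_\tau^tD(p(t),p(s))\,ds.
\]
The left-hand side is nonnegative for $t>\tau$ and nonpositive for $t<\tau$. In both cases the absolute value of the integral is at most $|p(t)-p(\tau)|\,|\gamma(\tau)-z|$.
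\end{proof}

\section{Norms with a uniform bound on reflections}

\subsection{Zigzags and plane sections}\label{facts}

We start with a way of producing many reflections.

\begin{lemma}[Zigzag lemma]\label{zigzag}
Let $u,w\in X^*$ be linearly independent. Suppose that a plane section of $K$ has the form
\[
\Sigma=\{q+au+bw:\ 0\le a\le\ell,\ -g_-(a)\le b\le g_+(a)\},
\]
where $0\le g_\pm\le h<\ell/3$. Then the dihedral angle with walls $\{x:\ip{u\pm w}x\le0\}$ has a trajectory with at least $\lfloor\ell/(6h)\rfloor$ reflections.
\end{lemma}

\begin{proof}
The functions $g_\pm$ are concave, so on $[\ell/3,2\ell/3]$ their slopes are at most $3h/\ell<1$ in absolute value. Start from the point $q_0$ of the upper boundary with $a=\ell/3$. Follow the direction $u-w$ to the lower boundary, then $u+w$ to the upper boundary, and so on. Each step increases $a$ by a positive amount not exceeding $2h$. With $k=\lfloor\ell/(6h)\rfloor$, we obtain $q_0,\dots,q_k\in S^*$ such that
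\[
q_j-q_{j-1}=a_jn_j,\qquad a_j>0,
\]
where $n_j$ equals $u-w$ and $u+w$ alternately.

Put $v_j=v(q_j)$. Since $D(q_j,q_{j-1})$ and $D(q_{j-1},q_j)$ are positive,
\[
\ip{n_j}{v_{j-1}}<0<\ip{n_j}{v_j}.
\]
Let a particle arrive with velocity $v_0$ at a point $x$ with $\ip{n_1}x=0<\ip{n_2}x$, and leave it with velocity $v_1$. It moves away from the first wall and towards the second, which it meets outside the edge. There it takes the velocity $v_2$, and so on. Each jump $a_jn_j$ satisfies \eqref{law}.
\end{proof}

In the next three lemmas we assume that $\dim X\ge3$ and that all plane sections of $K$ have eccentricity at most $H$, where $H\ge1$.

\begin{lemma}[Enlarging a disc]\label{enlarge}
Let $p\in S^*$ and let $E\subset T_p$ be a two-dimensional subspace. Equip $E$ with a Euclidean norm such that $|h|\le\|h\|\le\sqrt2\,|h|$, and denote its closed discs by $\Delta(c,r)$. Put $\theta=(9H)^{-2}$. If $f_p\le t$ on $\Delta(c,r)$, then $f_p\le(2+\lambda)t$ on $\Delta(c,(1+\theta)r)$.
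\end{lemma}

\begin{proof}
Write $f=f_p$ and $v=v(p)$, and note that $t>0$. If $t\ge\theta r$, the Lipschitz property of $f$ suffices. Assume therefore that $\sigma:=t/(\theta r)<1$. The disc contains a point with $|h|\ge r/\sqrt2$, and $f(h)\ge|h|-2$. Hence $r<3$ and $t<1$.

Suppose that $f>3t$ at some point of the larger disc. Separating this point from $\{f\le3t\}$, we find a Euclidean unit vector $\xi\in E$ such that $\xi\cdot(h-c)<(1+\theta)r$ whenever $h\in E$ and $f(h)\le3t$. Define a linear form $\psi$ on $L=\R p\oplus E$ by
\[
\psi(p+h)=\xi\cdot(h-c)-(1-2\theta)r\qquad(h\in E).
\]
Then
\begin{equation}\label{sep}
h\in E,\ f(h)\le3t\quad\Longrightarrow\quad\psi(p+h)<3\theta r.
\end{equation}
Consider the tilted plane $\Pi=\{y\in L:\ip yv+\sigma\psi(y)=1\}$ and the set $\Sigma=K\cap\Pi$. We show that $\Sigma$ is long and thin.

Let $h_1,h_2$ be the points of $\partial\Delta(c,r)$ with $\psi(p+h_i)=\theta r$. Then $\|h_1-h_2\|\ge2r\sqrt\theta$, and the points $y_i=(p+h_i)/(1+t)$ belong to $\Sigma$. So $\Sigma$ is a plane section, of diameter at least $r\sqrt{\theta/2}$.

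On $\Sigma$ we have $\psi\ge0$, because $\ip yv\le G(y)\le1$. We also have $\psi<3\theta r/(1+3t)$ there. Indeed, this holds at $y_1$. If it failed somewhere, convexity would give $y\in\Sigma$ with $\psi(y)=3\theta r/(1+3t)$, and hence $\ip yv=1/(1+3t)$. Then $(1+3t)y=p+h$ with $h\in E$, $f(h)\le3t$ and $\psi(p+h)=3\theta r$, contrary to \eqref{sep}.

Finally, let $h_0=c+(1-2\theta)r\xi$. Then $\psi(p+h_0)=0$ and $|p+h_0|\le1+t\le2$. The vector $\zeta=\xi-\sigma(p+h_0)$ is parallel to $\Pi$, with $\psi(\zeta)=1$ and $|\zeta|\le3$. As $0\le\psi\le3\theta r$ on $\Sigma$, a disc in $\Sigma$ has radius at most $9\theta r/2$. The eccentricity of $\Sigma$ is thus at least $\sqrt2/(9\sqrt\theta)>H$, a contradiction.
\end{proof}

\begin{lemma}[Comparison of tangent directions]\label{compare}
For every $A\ge1$ there is a constant $C$, depending only on $A$, $H$ and $\lambda$, such that
\[
f_p(h')\le Cf_p(h)\qquad\text{for all }p\in S^*\text{ and }h,h'\in T_p\text{ with }|h'|\le A|h|.
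\]
\end{lemma}

\begin{proof}
We may assume that $t=f_p(h)>0$. Take a two-dimensional subspace $E\subset T_p$ containing $h$ and $h'$, with a Euclidean norm as in Lemma~\ref{enlarge} (it exists by John's theorem). The set $E\cap\{f_p\le t\}$ is homothetic to a plane section of $K$. It contains $0$ and $h$, so its diameter $d$ is at least $|h|$, and it contains a disc $\Delta(c,d/H)$ with $|c|\le d$. Since $\|h'-c\|\le\sqrt2(A+1)d$, a number of applications of Lemma~\ref{enlarge} depending only on $A$ and $H$ gives the result.
\end{proof}

\begin{lemma}[Round sections yield quasisymmetry]\label{qs}
The Legendre map is quasisymmetric.
\end{lemma}

\begin{proof}
Let $p,p',q\in S^*$ with $|p'-p|\le r:=|q-p|$ and $r>0$. It suffices to show that
\[
|v(p')-v(p)|\le C\,|v(q)-v(p)|
\]
with $C$ independent of these points. For $r>1/(4\lambda)$ this follows from compactness. Assume that $r\le1/(4\lambda)$. We first prove that
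\begin{equation}\label{doubling}
D(y,p)\le C\,D(q,p)\qquad\text{whenever }|y-p|\le2r.
\end{equation}
If $D(q,p)\ge r/2$, this holds because $D(\cdot,p)$ is $2\lambda$-Lipschitz and vanishes at $p$. Otherwise, write $y=ap+h$ and $q=a'p+h'$ with $h,h'\in T_p$. We have $|a-1|\le2\lambda r\le1/2$ and $|h|\le4\lambda r$. We also have $a'=1-D(q,p)\in[1/2,1]$ and $|h'|\ge r/2$. Since $D(y,p)=af_p(h/a)$ and $D(q,p)=a'f_p(h'/a')$, Lemma~\ref{compare} with $A=16\lambda$ gives \eqref{doubling}.

For $|k|\le r$, the inequality $G(p'+k)\ge\ip{p'+k}{v(p')}$ gives
\[
D(p'+k,p)\ge\ip k{v(p')-v(p)}.
\]
Maximizing over $k$ and using \eqref{doubling} and \eqref{upper}, we get
\[
r\,|v(p')-v(p)|\le C\,D(q,p)\le Cr\,|v(q)-v(p)|.\qedhere
\]
\end{proof}

The last lemma puts quasisymmetry in the form that we shall use.

\begin{lemma}[Velocities versus momenta]\label{angle}
Assume that the Legendre map is quasisymmetric. Then there are $C_0\ge1$ and $\alpha\in(0,1]$ such that, with $\eta(t)=C_0\max\{t^\alpha,t^{1/\alpha}\}$,
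\begin{equation}\label{Q}
|v(p')-v(p)|\le\eta\Big(\frac{|p'-p|}{|q-p|}\Big)\,\frac{D(q,p)}{|q-p|}
\end{equation}
for all $p,p',q\in S^*$ with $q\ne p$.
\end{lemma}

\begin{proof}
Put $v=v(p)$, $r=|q-p|$ and $\sigma=|v(q)-v|\le2\lambda$. It suffices to show that $D(q,p)$ is at least a fixed multiple of $r\sigma$.

Let $\eta_1$ be a quasisymmetry function of the inverse Legendre map. Fix $c\in(0,1/(4\lambda)]$ with $4\lambda\eta_1(4\lambda c)\le1/3$, and set $s=c\sigma\le1/2$. Choose $u\in X$ with $|u|=1$ and $\ip{q-p}u=r$. Let
\[
\phi=F(v+su)\in[1-s,1+s],\qquad w=(v+su)/\phi\in S.
\]
Then $w-v=(su+(1-\phi)v)/\phi$, so $|w-v|\le4\lambda s$. Hence the momentum $p''$ of $w$ satisfies $|p''-p|\le\eta_1(4\lambda c)\,r$. Now
\[
D(q,p)\ge\ip q{w-v}=\ip{q-p}{w-v}+\ip{p-p''}{w-v}+\ip{p''}{w-v}.
\]
As $\ip{q-p}v=-D(q,p)$, the first term is at least $\frac23sr-D(q,p)$. The second is at least $-\frac13sr$, and the third is nonnegative. Therefore $D(q,p)\ge cr\sigma/6$.
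\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{main}
Let $\dim X\ge3$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] There is a constant $C$, depending only on $F$, with the following property. If $m$ walls are $\kappa$-non-degenerate on a set $U$, then every trajectory contained in $U$ has at most $(C\kappa)^{Cm}$ reflections.
\item[(ii)] There is an integer $N$ such that every trajectory, in every dihedral angle which is $2$-non-degenerate on $X$, has at most $N$ reflections.
\item[(iii)] The plane sections of the dual ball $K$ have bounded eccentricity.
\item[(iv)] The Legendre map is quasisymmetric.
\item[(v)] The plane sections of the unit ball $\{F\le1\}$ have bounded eccentricity.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(iv) is Lemma~\ref{qs}. We prove (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i). Assertion (iv) does not change when $F$ and $G$ are exchanged, so the equivalence with (v) will follow.

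\medskip
\textit{Claim 1.} If (ii) holds, then every plane section $\Sigma$ of $K$ has eccentricity at most $72(N+1)$.

\textit{Proof of Claim 1.} Let $q,q+\ell u\in\Sigma$, with $|u|=1$, realize the diameter $\ell$. Choose $e\in X$ with $|e|=\ip ue=1$. Choose $w$ parallel to $\Sigma$ with $|w|=1$ and $\ip we=0$. Then
\[
|a|\le|au+bw|,\qquad|b|\le2|au+bw|.
\]
Consequently $\Sigma$ has the form described in Lemma~\ref{zigzag}, with $g_\pm\ge0$ and $h:=\max g_\pm\le2\ell$.

The walls $\{\ip{u\pm w}\cdot\le0\}$ are $2$-non-degenerate on $X$. Indeed, let $s=\max\{0,\ip{u+w}x,\ip{u-w}x\}$. Then $x-se$ lies in both walls, while $x$ is at distance at least $s/2$ from one of them. By Lemma~\ref{zigzag}, either $h\ge\ell/3$ or $\lfloor\ell/(6h)\rfloor\le N$. In both cases $h\ge\ell/(6(N+1))$.

Now $\Sigma$ contains a triangle $T$ such that $T-T$ contains $\pm\ell u$ and $\pm hw$, and hence a disc of radius $h/4$. A triangle contains a translate of $\frac13(T-T)$. So $\Sigma$ contains a disc of radius $h/12$.\hfill$\blacktriangle$

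\medskip
From now on we assume (iv), and $\eta$ is the function of Lemma~\ref{angle}. Let $\gamma$ be a trajectory as in (i), and let $Z$ be the intersection of the walls. A \emph{round} is a compact time interval, with regular endpoints, during which $\gamma$ reflects in each of the $m$ walls. A \emph{block} is the union of two adjacent rounds.

\medskip
\textit{Claim 2.} Set
\[
\varepsilon=(5C_0\kappa)^{-1/\alpha},\qquad k_0=12\kappa\,\eta(6/\varepsilon)/\varepsilon.
\]
Then there are at most $M:=2k_0+3$ consecutive blocks.

\medskip
Let us first see that this gives (i). Let $N_j$ be the supremum of the number of reflections over the compact arcs of $\gamma$ which use at most $j$ walls. Thus $N_0=0$. Consider an arc which uses exactly $j$ walls. These walls are again $\kappa$-non-degenerate on $U$, so Claim~2 applies to them. Cut the arc into successive rounds, ending each round just after the last missing wall has been hit. There are at most $2M+1$ rounds. Each has at most $N_{j-1}+1$ reflections, and the remainder of the arc has at most $N_{j-1}$. Hence
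\[
N_j+1\le(2M+2)(N_{j-1}+1),
\]
and $N_m<(2M+2)^m$. Since $M$ is bounded by a polynomial in $\kappa$ which depends only on $F$, (i) follows.

\medskip
\textit{Proof of Claim 2.} For a time interval $J$, let $\Omega(J)$ and $V(J)$ be the diameters of the sets of momenta and of velocities of $\gamma$ on $J$. Both are positive if $J$ is a block. By \eqref{Q}, for every regular $s\in J$ and every $q\in S^*$ with $r=|q-p(s)|>0$,
\begin{equation}\label{osc}
V(J)\le2\,\eta\Big(\frac{\Omega(J)}r\Big)\frac{D(q,p(s))}r.
\end{equation}
Consider finitely many consecutive blocks. Let $W$ be their union, and put $\Omega=\Omega(W)$ and $V=V(W)$. We proceed in three steps.

\medskip
\textit{Step 1.} We show that a block $J$ formed by the rounds $[s_0,\tau]$ and $[\tau,s_1]$ satisfies
\begin{equation}\label{near}
\dist(\gamma(\tau),Z)\le\kappa\,V(J)\min\{\tau-s_0,\,s_1-\tau\}.
\end{equation}
A given wall $B_i$ is hit at times $s\in(s_0,\tau)$ and $s'\in(\tau,s_1)$. Let $u$ and $u'$ be the mean velocities on $[s,\tau]$ and $[\tau,s']$, so that $|u'-u|\le V(J)$. By convexity, $B_i$ contains the point
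\[
\frac{(s'-\tau)\gamma(s)+(\tau-s)\gamma(s')}{s'-s}=\gamma(\tau)+\frac{(\tau-s)(s'-\tau)}{s'-s}\,(u'-u).
\]
Non-degeneracy now yields \eqref{near}.

\medskip
\textit{Step 2.} We show that every block $J\subset W$ satisfies
\begin{equation}\label{loud}
\Omega(J)\ge\varepsilon\,\Omega/3.
\end{equation}
Let $t>s_1$ be a regular time. By Lemma~\ref{momentum} and \eqref{near},
\[
\int_\tau^{s_1}D(p(t),p(s))\,ds\le\kappa\,V(J)\,|p(t)-p(\tau)|\,(s_1-\tau).
\]
So there is a regular $s\in J$ with
\[
D(p(t),p(s))\le\kappa\,V(J)\,|p(t)-p(\tau)|.
\]
The same is true for $t<s_0$, by integrating over $[s_0,\tau]$.

Put $r=|p(t)-p(s)|$ and suppose that $r\ge\Omega(J)/\varepsilon$. Then $|p(t)-p(\tau)|\le2r$, and \eqref{osc} gives
\[
V(J)\le4\kappa\,\eta(\varepsilon)\,V(J)=\tfrac45V(J),
\]
which is absurd. Thus every momentum of $\gamma$ lies within $\Omega(J)/\varepsilon$ of a momentum on $J$. Hence $\Omega\le(1+2/\varepsilon)\,\Omega(J)$, which implies \eqref{loud}.

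\medskip
\textit{Step 3.} Let $J$ be the shortest of the blocks. Let $T$ be its duration and $\tau$ the common endpoint of its two rounds. By \eqref{near},
\[
\dist(\gamma(\tau),Z)\le\kappa VT/2.
\]
Suppose that there are $k+1$ blocks on one side of $J$, with $k\ge1$. By \eqref{loud}, the farthest of them contains regular times $t_1,t_2$ with $|p(t_1)-p(t_2)|\ge\varepsilon\Omega/3$. Let $W'$ be the union of the $k$ blocks in between. Its duration is at least $kT$, and Lemma~\ref{momentum} gives
\[
\int_{W'}\big[D(p(t_1),p(s))+D(p(t_2),p(s))\big]\,ds\le\kappa\,\Omega VT.
\]
So, for some regular $s\in W'$, both terms of the integrand are at most $\kappa\Omega V/k$. One of the momenta $p(t_1),p(t_2)$ is at distance at least $\varepsilon\Omega/6$ from $p(s)$. Taking it as $q$ in \eqref{osc}, applied on $W$, we obtain
\[
V\le2\,\eta\Big(\frac6\varepsilon\Big)\cdot\frac{\kappa\Omega V}k\cdot\frac6{\varepsilon\Omega}.
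\]
This means that $k\le k_0$. There are thus at most $k_0+1$ blocks on each side of $J$.\hfill$\blacktriangle$

\medskip
The theorem is proved.
\end{proof}

\section{Applications}

\subsection{Polyhedral angles and corners}

We first state the analogues of Sinai's theorem and of the local theorem of \cite{BFK}.

\begin{corollary}
Suppose that $F$ satisfies the assertions of Theorem~\ref{main}.
\begin{itemize}
\item[(a)] In every polyhedral angle, the number of reflections is uniformly bounded.
\item[(b)] If the walls containing a point $x_0$ have a common interior point, then $x_0$ has a neighbourhood in which the number of reflections of trajectories is uniformly bounded.
\end{itemize}
\end{corollary}

\begin{proof}
Finitely many half-spaces with a common point are $\kappa$-non-degenerate on $X$ for some $\kappa$, by Hoffman's error bound \cite{Ho}. This gives (a).

For (b), take a bounded neighbourhood $U$ of $x_0$ which meets only the walls containing $x_0$. These walls contain a closed ball with centre $z_0$ and radius $r$. Suppose that $x\in U$ is within distance $\delta$ of each member of some subfamily. By convexity, every such member contains $(rx+\delta z_0)/(r+\delta)$. This point is within $\delta|x-z_0|/r$ of $x$, so the walls are non-degenerate on $U$.
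\end{proof}

\begin{example}[Admissible norms]
If $F$ is $C^2$ outside the origin and $S$ has positive curvature, then the Legendre map is bi-Lipschitz, so (iv) holds. The class is larger than this. Suppose that $S^*$ is $C^2$ with positive curvature except at two poles, near which it is the graph of $\pm(1-\|y\|_2^s)$, where $1<s<\infty$. Near the poles, the Legendre map is bi-Lipschitz equivalent to the quasisymmetric map $y\mapsto\|y\|_2^{s-2}y$. By compactness, the case $t=1$ of the quasisymmetry condition need only be checked locally. So (iv) holds again.
\end{example}

\begin{example}[The spaces $\ell_r$]
Let $X=\ell_r^n$ with $n\ge3$, $1<r<\infty$ and $r\ne2$, and let $s$ be the dual exponent. For small $t>0$ put $c=2^{-1/s}-t$, and consider the section of $K$ formed by the points $(c+b,c-b,z,0,\dots,0)$. It is symmetric in $b$ and in $z$. Its half-axes are of order $t^{1/2}$ in $b$ and $t^{1/s}$ in $z$.

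Apply Lemma~\ref{zigzag}, taking for $u$ and $w$ the long and the short direction among $e_1-e_2$ and $e_3$. It gives trajectories with at least a constant times $t^{-|1/2-1/s|}$ reflections. They all lie in the fixed angle $\{|x_1-x_2|\le x_3\}$ if $r<2$, and in $\{|x_3|\le x_1-x_2\}$ if $r>2$. In particular, Sinai's theorem fails for the real analytic norm of $\ell_4^3$.
\end{example}

\subsection{Bounds independent of the dimension}

\begin{corollary}[Uniformly Euclidean structure]\label{hilbert}
Let $F$ be symmetric, let $\dim X\ge3$, and assume \textup{(ii)}. Then the Banach--Mazur distance from $X$ to Euclidean space is bounded in terms of $N$ alone.
\end{corollary}

\begin{proof}
Fix $p\in S^*$. The map $h\mapsto df_p(h)$ is the composition of the radial projection $h\mapsto(p+h)/G(p+h)$, the Legendre map, and the restriction map $X\to T_p^*$. The first map is bi-Lipschitz near $0$. The third is bi-Lipschitz on $S$ near $v(p)$, since its kernel $\R v(p)$ is transversal to $S$ there. So $df_p$ is quasisymmetric, hence quasiconformal, on a ball of $T_p$.

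In dimension at least two, a quasiconformal map is differentiable with nonzero Jacobian almost everywhere \cite[Sections~32--34]{V}. Thus $f_p$ has, at some point $h_0$, a second-order Taylor expansion with nonzero quadratic part. By homogeneity, $G$ has such an expansion at $p'=(p+h_0)/G(p+h_0)$, and its quadratic part $Q$ is invariant under translation by $p'$. Hence $Q\ne0$ on $T_{p'}$, and
\[
f_{p'}(h)=Q(h)+o(|h|^2).
\]

Here $\lambda=1$. By Claim~1 and Lemma~\ref{compare}, $Q(h')\le C\,Q(h)$ whenever $h,h'\in T_{p'}$ have the same norm, with $C$ depending only on $N$. So $T_{p'}$ is within distance $\sqrt C$ of Euclidean space. The projection of $X^*=\R p'\oplus T_{p'}$ onto $\R p'$ has norm one. This gives the result for $X^*$, and hence for $X$.
\end{proof}

\subsection{A converse of Reshetnyak's gluing theorem}

By a \emph{geodesic} we mean a shortest path with unit speed. A geodesic space is CAT(0) if and only if $t\mapsto d(x,\gamma(t))^2-t^2$ is convex for every point $x$ and every geodesic $\gamma$ \cite{AKP}.

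Given a geodesic space $Y$ and a geodesic $\sigma:[0,\ell]\to Y$, let $Y_\sigma$ be the space obtained by gluing a Euclidean plane to $Y$, with $\sigma(t)$ identified with $(t,0)$. Both pieces embed isometrically in the geodesic space $Y_\sigma$. For $x\in Y$ and $b$ in the plane,
\[
d(x,b)=\min_t\big(d(x,\sigma(t))+\|b-(t,0)\|\big).
\]
If $Y$ is CAT(0), then so is $Y_\sigma$, by Reshetnyak's theorem.

\begin{theorem}[Gluing characterizes CAT(0)]\label{glue}
Let $\mathcal C$ be a class of geodesic spaces which is stable under the operations $Y\mapsto Y_\sigma$. Assume either that every member of $\mathcal C$ is uniquely geodesic, or that in every member all local geodesics are geodesics. Then every member of $\mathcal C$ is CAT(0). In particular, $\mathcal C$ contains no non-Euclidean normed space.
\end{theorem}

\begin{proof}
We proceed in three steps.

\medskip
\textit{Step 1.} We show that in every $Y\in\mathcal C$, each function $g(t)=d(x,\sigma(t))$ is convex.

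Suppose not. By considering the convex envelope of $g$, we find an affine minorant of $g$ which touches it at $t_1<t_2$ but not at some $t_0\in(t_1,t_2)$. Its slope $c$ satisfies $|c|<1$, since $g$ is $1$-Lipschitz. For $c'$ near $c$, let $b=R(c',\sqrt{1-c'^2})$ and
\[
\psi(t)=g(t)+\|b-(t,0)\|-R.
\]
As $R\to\infty$, $\psi(t)$ tends to $g(t)-c't$, uniformly in $t$ and $c'$. Let $m_-$ and $m_+$ be the minima of $\psi$ on $[0,t_0]$ and on $[t_0,\ell]$. Fix a small $\delta>0$, and then a large $R$. For $|c'-c|\le\delta$, neither minimum is attained at $t_0$. Moreover, $m_-<m_+$ for $c'=c-\delta$, and $m_->m_+$ for $c'=c+\delta$.

For some intermediate $c'$ we have $m_-=m_+$. This gives two different geodesics from $x$ to $b$ in $Y_\sigma$.

For $c'=c-\delta$, the function $\psi$ has a local minimum at some $t_*$ which is not global. The path from $x$ to $b$ through $\sigma(t_*)$ is then not a geodesic. It is, however, a local geodesic. Indeed, take points on its two pieces close to $\sigma(t_*)$. A shortcut between them would pass through some $\sigma(t)$ with $t$ close to $t_*$, and would give $\psi(t)<\psi(t_*)$. So either hypothesis is contradicted.

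It follows that in every member of $\mathcal C$, each local geodesic $\gamma$ is a geodesic. Indeed, $d(\gamma(0),\gamma(t))$ is locally convex, hence convex, and it equals $t$ for small $t$.

\medskip
\textit{Step 2.} Let $\sigma$ be a geodesic of $Y\in\mathcal C$ starting at $o$, and let $x\neq o$. Set
\[
c=c(x,\sigma):=-\frac d{dt}\Big|_{t=0+}d(x,\sigma(t)),\qquad b=R\big(-c,\sqrt{1-c^2}\big).
\]
By Step~1, $d(x,\sigma(t))\ge d(x,o)-ct$. Also $\|b-(t,0)\|\ge R+ct$. So if $\rho$ is a geodesic from $o$ to $x$, the reverse of $\rho$ followed by $[o,b]$ is a geodesic of $Y_\sigma$.

Let $y\ne o$ be a point of $\sigma$. The distance from $y$ is convex along this geodesic. Its left and right derivatives at $o$ are $c(y,\rho)$ and $c$. Hence
\begin{equation}\label{commute}
c(y,\rho)\le c(x,\sigma).
\end{equation}
(This is a form of the commutativity property of \cite{OP}.)

\medskip
\textit{Step 3.} Let $\gamma:[0,\ell]\to Y$ be a geodesic from $y_1$ to $y_2$, and let $g(t)=d(x,\gamma(t))$. If $x$ lies on $\gamma$, then $g(t)^2-t^2$ is affine. Otherwise, glue planes along geodesics $\rho_1$ from $y_1$ to $x$ and $\rho_2$ from $y_2$ to $x$. The resulting space belongs to $\mathcal C$.

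By Step~2, $\gamma$ extends beyond each $y_i$ by a segment $[y_i,b_i]$ of length $R$ in the corresponding plane. The whole path from $b_1$ to $b_2$ is a local geodesic, hence a geodesic. As in the comparison lemma of \cite{BFK}, we compare it with the path through $x$:
\[
2R+\ell\le d(b_1,x)+d(x,b_2)=2R+c(y_2,\rho_1)\,g(0)+c(y_1,\rho_2)\,g(\ell)+o(1)
\]
as $R\to\infty$. By \eqref{commute}, $c(y_2,\rho_1)\le-g'(0+)$ and $c(y_1,\rho_2)\le g'(\ell-)$. Therefore
\[
g(\ell)\,g'(\ell-)-g(0)\,g'(0+)\ge\ell.
\]
Applied to all subarcs of $\gamma$, this shows that the Lipschitz function $g(t)^2-t^2$ has a nondecreasing derivative. So it is convex, and $Y$ is CAT(0).
\end{proof}

Theorem~\ref{glue} concerns gluing along arbitrary geodesics. It does not exclude weaker analogues of Reshetnyak's theorem, in which only special convex subsets may be used.

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexander, V. Kapovitch, A. Petrunin, \emph{An invitation to Alexandrov geometry: CAT(0) spaces}, Springer, 2019.

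\bibitem{B} R. V. Barinov, On the finiteness of reflections in Minkowski billiards in a polyhedral angle, arXiv:2611.37572 (2026).

\bibitem{BI} R. V. Barinov, S. V. Ivanov, Local finiteness of the number of reflections in semi-dispersing Minkowski billiards, arXiv:2608.12618 (2026).

\bibitem{BFK} D. Burago, S. Ferleger, A. Kononenko, Uniform estimates on the number of collisions in semi-dispersing billiards, \emph{Ann. of Math.} 147 (1998), 695--708.

\bibitem{BFK2} D. Burago, S. Ferleger, A. Kononenko, A geometric approach to semi-dispersing billiards, \emph{Ergodic Theory Dynam. Systems} 18 (1998), 303--319.

\bibitem{BuI} D. Burago, S. Ivanov, Polyhedral Finsler spaces with locally unique geodesics, \emph{Adv. Math.} 247 (2013), 343--355.

\bibitem{GT} E. Gutkin, S. Tabachnikov, Billiards in Finsler and Minkowski geometries, \emph{J. Geom. Phys.} 40 (2002), 277--301.

\bibitem{H} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

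\bibitem{Ho} A. J. Hoffman, On approximate solutions of systems of linear inequalities, \emph{J. Res. Nat. Bur. Standards} 49 (1952), 263--265.

\bibitem{I} R. Illner, On the number of collisions in a hard sphere particle system in all space, \emph{Transport Theory Statist. Phys.} 18 (1989), 71--86.

\bibitem{KM} L. V. Kovalev, D. Maldonado, Mappings with convex potentials and the quasiconformal Jacobian problem, \emph{Illinois J. Math.} 49 (2005), 1039--1060.

\bibitem{OP} S. Ohta, M. P\'alfia, Gradient flows and a Trotter--Kato formula of semi-convex functions on CAT(1)-spaces, \emph{Amer. J. Math.} 139 (2017), 937--965.

\bibitem{S} Ya. G. Sinai, Billiard trajectories in a polyhedral angle, \emph{Russian Math. Surveys} 33:1 (1978), 219--220.

\bibitem{V} J. V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math. 229, Springer, 1971.

\end{thebibliography}

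\end{document}
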